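\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0mm,label=(\alph*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Br}{\mathcal{B}_r}
\newcommand{\cD}{\mathcal{D}}

\title{\bf Generic low-rank matrices can be completed\\ from unlabeled entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
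A pattern is a bipartite graph whose edges mark the observed entries of a matrix. In the unlabeled completion problem we are told the values of the observed entries of a generic $m\times n$ matrix of rank $r$, but not their positions. The aim is to recover the matrix up to reordering its rows and columns and transposing it.

Gortler, Theran and Thurston asked whether the stress criterion for ordinary matrix completion is also sufficient in the unlabeled setting. We settle this for all $r\geq 2$. The answer is positive for square matrices and for symmetric matrices, and negative in general. A pattern that meets the criterion allows unlabeled recovery exactly when its completion matroid is connected, and we show that this amounts to a counting condition. In this case the values also determine the pattern, and even the size and the rank among generic matrices.

As an application, we prove that for $m\geq n>r\geq 2$ the least number of unlabeled entries that determine a generic complex $m\times n$ matrix of rank $r$ is $\max\{r(m+n-r)+1,\,(r+1)m\}$.
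\end{abstract}

\section{Introduction}

A \emph{pattern} is a bipartite graph $G=(U,W;E)$. We think of $U$ and $W$ as the rows and columns of a matrix $X$, and of $E$ as the positions at which $X$ is observed. A matrix of rank $r$ is \emph{generic} if it can be written as $AB^T$, where $A$ and $B$ have $r$ columns and their entries are algebraically independent over $\QQ$. The pattern is \emph{uniquely completable} in rank $r$ if a generic matrix of rank $r$ is the only matrix of rank at most $r$ with its observed entries. Singer and Cucuringu \cite{SC} proposed a test for this property, modelled on the stress matrix test for global rigidity, and Kir\'aly, Theran and Tomioka \cite{KTT} proved it to be sufficient. For an $m\times n$ pattern, this \emph{stress criterion} asks that the number of completions be finite and that some stress have rank $\min\{m,n\}-r$. Precise definitions follow in the next section.

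We are interested in what happens when the positions are lost and only the multiset of observed values is known. For the distances in a generic point configuration, the corresponding question is well understood. Gortler, Theran and Thurston \cite{GTT} proved that in dimension $d\geq2$, the unlabeled edge lengths of a globally rigid graph on at least $d+2$ vertices determine both the graph and the configuration, provided that the number of vertices is known. Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ} removed this proviso among generic configurations.

Less is known for matrices. Tsakiris \cite{Ts} showed that a generic matrix of rank $r<\min\{m,n\}$ is determined by the multiset of \emph{all} its entries, and also treated ladder-shaped matrices. Yao, Peng and Tsakiris \cite{YPT} allow missing entries, but in their model every value stays in its own column. In their closing discussion, the authors of \cite{GTT} point out that unique completability does not imply unlabeled recovery, and they leave open whether the stress criterion does.

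Our main result decides exactly when it does. Call a pattern \emph{fully reconstructible} in rank $r$ if the observed values of a generic matrix of rank $r$ determine the matrix and the pattern, up to the obvious symmetries, even when its size and rank are not given. We prove that for all $r\geq 2$,
\begin{quote}
\emph{a pattern that meets the stress criterion is fully reconstructible if and only if its completion matroid is connected.}
\end{quote}
If the matroid is not connected, then recovery fails even when the size and the rank are given. This can happen for rectangular patterns, but never for square ones. We also show that the least possible number of entries can be determined exactly. For $m\geq n>r\geq2$,
\begin{quote}
\emph{a generic $m\times n$ matrix of rank $r$ is determined by a suitable set of}
\[\max\{r(m+n-r)+1,\ (r+1)m\}\]
\emph{unlabeled entries, and by no smaller set.}
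\end{quote}
With labels, the minimum is $r(m+n-r)$. Thus, as long as $m\leq r(n-r)+1$, forgetting all the positions costs a single entry. We work over $\CC$, but the positive results apply in particular to almost every real matrix of rank $r$.

Our proofs use the relation between stress kernels and the Gauss map found by Gortler, Healy and Thurston \cite{GHT}. This relation, together with Whitney's $2$-isomorphism theorem, was applied to unlabeled problems in \cite{GTT}. From \cite{GGJ} we take a product lemma for disconnected matroids and the device of multiplying some coordinates of a generic point by a rational number. For globally rigid graphs the Gauss fibers are as small as possible. The stress criterion for rectangular matrices controls only one of two kernels, so here the fibers can be much larger. We get around this by recovering the pattern from the diagonal symmetries of the variety of observations.

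Section \ref{sec:prelim} collects definitions and basic facts. The characterization is proved in Section \ref{sec:main} (Theorem \ref{thm:main}). In Section \ref{sec:examples} we derive sufficient conditions, find the least number of entries (Theorem \ref{thm:optimal}), and give examples and open questions. Section \ref{sec:sym} deals with symmetric matrices.

\section{Preliminaries}\label{sec:prelim}

Patterns have no parallel edges and no isolated vertices. For a pattern $G=(U,W;E)$ we put $m=|U|$ and $n=|W|$, and we write $N(U')$ for the set of columns adjacent to a set $U'$ of rows. The \emph{star} of a vertex is the set of edges incident with it. The column space of a matrix $A$ is denoted by $\col A$, and the entrywise product of two vectors by $d\circ x$.

\subsection{The completion variety and the completion matroid}

Let $\pi_G:\CC^{U\times W}\to\CC^E$ be the coordinate projection. For $A\in\CC^{U\times r}$ and $B\in\CC^{W\times r}$ we write $a_u,b_w\in\CC^r$ for the rows of $A$ and $B$, regarded as column vectors, and we set
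\[\mu(A,B)=\pi_G(AB^T)=(a_u^Tb_w)_{uw\in E}.\]
The pair $(A,B)$ is \emph{generic} if its entries are algebraically independent over $\QQ$. In that case any $r$ of the $a_u$ are linearly independent, and so are any $r$ of the $b_w$. The differential of $\mu$ at $(A,B)$ is
\[d\mu(P,Q)=\pi_G(PB^T+AQ^T).\]

The \emph{completion variety} $M_{r,G}\subseteq\CC^E$ is the Zariski closure of the image of $\mu$. It is irreducible and defined over $\QQ$. A point of $M_{r,G}$ is \emph{generic} if every variety that is defined over $\QQ$ and contains the point contains all of $M_{r,G}$. The following facts hold for any polynomial map with rational coefficients; see for instance \cite[Appendix A]{GTT}.

\begin{lemma}\label{lem:generic}
The generic points of $M_{r,G}$ are exactly the points $x=\mu(A,B)$ with $(A,B)$ generic. Such a point is smooth, and the tangent space $T_xM_{r,G}$ is the image of $d\mu$ at $(A,B)$.
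\end{lemma}

The row matroid of the Jacobian of $\mu$ at a generic pair is the \emph{completion matroid} $\Br(G)$, also known as the birigidity matroid. Its ground set is $E$ and its rank is $\rho_r(G)=\dim M_{r,G}$. The kernel of $d\mu$ contains the pairs $(Ag,-Bg^T)$ for $g\in\CC^{r\times r}$, so
\begin{equation}\label{eq:bound}
\rho_r(G)\leq r(m+n-r)\qquad\text{whenever }\max\{m,n\}\geq r.
\end{equation}
We call $G$ \emph{finitely completable} in rank $r$ if $m,n\geq r$ and equality holds, so that these pairs form the whole kernel. Every vertex of such a pattern has degree at least $r$, since otherwise there would be a non-zero kernel element supported on one vertex.

A partition of $G$ into edge-disjoint non-empty patterns $G_1,\dots,G_t$ is \emph{additive} if $\rho_r(G)=\sum_j\rho_r(G_j)$. We say that $G$ is \emph{$\Br$-connected} if the matroid $\Br(G)$ is connected, that is, if there is no additive partition with $t\geq2$. The next lemma and its proof are those of \cite[Lemma 3.1]{GGJ}, transferred to our setting.

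\begin{lemma}\label{lem:product}
If $G_1,\dots,G_t$ is an additive partition of $G$, then $M_{r,G}=\prod_jM_{r,G_j}$.
\end{lemma}
\begin{proof}
The left side is contained in the right side, and both are irreducible of dimension $\rho_r(G)$.
\end{proof}

\subsection{Stresses}

A \emph{stress} of a pair $(A,B)$ is a matrix $\Omega\in\CC^{U\times W}$ that vanishes outside $E$ and satisfies $A^T\Omega=0$ and $\Omega B=0$. Viewed as linear forms on $\CC^E$, the stresses form the annihilator of the image of $d\mu$.

Let $(A,B)$ be generic. A partition is additive if and only if the restriction of every stress to every part is again a stress. An edge on which all stresses vanish is a \emph{bridge}. Each row of a stress is a linear dependence among the $b_w$, so a non-zero row has at least $r+1$ non-zero entries. The same holds for columns. We define the two \emph{stress kernels}
\begin{align*}
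L&=\{z\in\CC^U: z^T\Omega=0\text{ for every stress }\Omega\}\supseteq\col A,\\
R&=\{y\in\CC^W: \Omega y=0\text{ for every stress }\Omega\}\supseteq\col B.
\end{align*}
Their dimensions do not depend on the choice of the generic pair.

\begin{definition}
A pattern satisfies the \emph{stress condition} in rank $r$ if $n>r$, every row has degree at least $r$, and $R=\col B$.
\end{definition}

Suppose that $G$ meets the stress criterion of \cite{SC,KTT}, by which we mean that $m,n>r$, the pattern is finitely completable, and a generic pair has a stress of rank $\min\{m,n\}-r$. After transposing we may assume $m\geq n$, and then $G$ satisfies the stress condition. Our results only require this weaker hypothesis. The following lemma is essentially due to \cite{KTT}.

\begin{lemma}\label{lem:unique}
If $G$ satisfies the stress condition in rank $r$, then $m>r$, and $G$ is uniquely and finitely completable in rank $r$.
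\end{lemma}
\begin{proof}
Since $R\neq\CC^W$, there is a non-zero stress, and hence $m>r$. Let $(A,B)$ be generic, and let $(A',B')$ be any pair with $\mu(A',B')=\mu(A,B)=x$. The image of $d\mu$ at $(A',B')$ lies in $T_xM_{r,G}$, so every stress of $(A,B)$ is a stress of $(A',B')$. Thus $\col B'\subseteq R=\col B$, and $A'B'^T=A''B^T$ for some $A''$. For each $u$, the vector $a''_u-a_u$ is orthogonal to at least $r$ of the $b_w$. Therefore $A''=A$.

So $\pi_G$, restricted to the matrices of rank at most $r$, has a fiber consisting of one point. These matrices form an irreducible variety of dimension $r(m+n-r)$, and hence $M_{r,G}$ has this dimension too.
\end{proof}

\subsection{Unlabeled completion}

Two matrices are \emph{equivalent} if one is obtained from the other by permuting rows, permuting columns, and possibly transposing. Let $G$ and $H$ be patterns for the matrices $X$ and $Y$. We say that $(H,Y)$ \emph{matches} $(G,X)$ under a bijection $\psi:E(G)\to E(H)$ if $Y_{\psi(e)}=X_e$ for every edge $e$ of $G$.

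\begin{definition}\label{def:rec}
Let $G$ be a pattern with $m,n>r$, and let $X$ range over the generic $m\times n$ matrices of rank $r$.

We call $G$ \emph{reconstructible} in rank $r$ if $Y$ is equivalent to $X$ whenever $(H,Y)$ matches $(G,X)$ and $Y$ is a generic $m\times n$ matrix of rank $r$.

We call $G$ \emph{fully reconstructible} in rank $r$ if, whenever $(H,Y)$ matches $(G,X)$ under $\psi$ and $Y$ is either
\begin{enumerate}[label=(\roman*)]
\item a generic matrix of any size and any rank, or
\item an arbitrary $m'\times n'$ matrix of rank at most $r$ with $m'+n'\leq m+n$,
\end{enumerate}
there is an equivalence that takes $X$ to $Y$ and each position $e\in E$ to $\psi(e)$.
\end{definition}

Some restriction on $Y$ is unavoidable, since any list of numbers is the diagonal of a matrix of rank at most one.

When a bijection $\psi$ is given, we use it to identify $\CC^{E(G)}$ with $\CC^{E(H)}$. All of our negative results come from the following observation.

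\begin{lemma}\label{lem:fail}
Let $G$ and $H$ be $m\times n$ patterns with $m,n>r$, and suppose that $M_{r,G}=M_{r,H}$ under a bijection $\psi$ that takes two adjacent edges to non-adjacent edges. Then $G$ is not reconstructible in rank $r$.
\end{lemma}
\begin{proof}
Let $X$ be generic. By Lemma \ref{lem:generic} there is a generic $Y$ such that $(H,Y)$ matches $(G,X)$ under $\psi$. The entries of a generic matrix are distinct. Two of the observed values share a row or a column in $X$ but not in $Y$, so $X$ and $Y$ are not equivalent.
\end{proof}

We also need Whitney's theorem in the following form.

\begin{theorem}[\cite{Whitney}]\label{thm:whitney}
Let $G$ be a $3$-connected simple graph and let $H$ be a graph without isolated vertices. Every isomorphism between the cycle matroids of $G$ and $H$ is induced by a graph isomorphism.
\end{theorem}

\section{Reconstruction under the stress condition}\label{sec:main}

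This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and let $G$ be a pattern that satisfies the stress condition in rank $r$. The following are equivalent.
\begin{enumerate}
\item $G$ is fully reconstructible in rank $r$.
\item $G$ is reconstructible in rank $r$.
\item $G$ is $\Br$-connected.
\item Every partition $U_1,\dots,U_t$ of the rows into $t\geq2$ non-empty sets satisfies
\[\sum_{j=1}^t\big(|N(U_j)|-r\big)>n-r.\]
\end{enumerate}
\end{theorem}

The count in (d) is the one that governs Whiteley's scene analysis matroid \cite{Whiteley}.

The main implication is from (c) to (a), and the plan is as follows. Rescaling a row or a column of a matrix does not change its rank, so it gives a diagonal symmetry of the completion variety. We show that under (c) these rescalings account for all the rational diagonal symmetries. If $H$ has the same completion variety as $G$, then its cut space is therefore contained in that of $G$. A dimension count gives equality, and Whitney's theorem finishes the proof.

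\subsection{The structure of the completion variety}

Let $x$ be a smooth point of a variety $M\subseteq\CC^E$. A linear form that vanishes on $T_xM$ restricts to a function on $M$ with a critical point at $x$. This function has a well-defined Hessian, which is a symmetric bilinear form on $T_xM$. We denote the common kernel of all these Hessians by $\Pi_x$. At a generic point, $\Pi_x$ is the tangent space to the fiber of the Gauss map. We shall only use that it is determined by $M$ and $x$, that it is carried along by invertible linear maps, and that for a product of varieties it is the direct sum of the corresponding spaces of the factors.

\begin{lemma}\label{lem:gauss}
Let $G$ be any pattern, let $(A,B)$ be generic, and let $x=\mu(A,B)\in M_{r,G}$.
\begin{enumerate}
\item We have $d\mu(P,Q)\in\Pi_x$ if and only if $\col P\subseteq L$ and $\col Q\subseteq R$.
\item The projection of $\Pi_x$ to any set of at most $r$ coordinates is surjective.
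\end{enumerate}
\end{lemma}
\begin{proof}
(a) The linear forms that vanish on the tangent space are the stresses. The Hessian belonging to a stress $\Omega$ pulls back under $d\mu$ to the Hessian of $\tr(A^T\Omega B)$, which is
\[\big((P,Q),(P',Q')\big)\longmapsto\tr(P^T\Omega Q')+\tr(P'^T\Omega Q).\]
As $d\mu$ maps onto the tangent space, $d\mu(P,Q)$ lies in the kernel exactly when $P^T\Omega=0$ and $\Omega Q=0$.

(b) Let $S$ be a set of at most $r$ edges and let $uw\in S$. Choose $z\in\col A$ that equals $1$ at $u$ and $0$ at the other rows met by $S$. Choose $y\in\col B$ in the same way for $w$. By (a), the vector $\pi_G(zy^T)$ lies in $\Pi_x$, and its restriction to $S$ is the unit vector of $uw$.
\end{proof}

For the rest of this subsection, assume that $G$ satisfies the stress condition. Since $R=\col B$ and $\col A\subseteq L$, Lemma \ref{lem:gauss}(a) becomes
\begin{equation}\label{eq:pi}
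\Pi_x=\{\pi_G(PB^T):\col P\subseteq L\}.
\end{equation}
Every row has degree at least $r$, so the map $P\mapsto\pi_G(PB^T)$ is injective on $\CC^{U\times r}$. The projection of $\Pi_x$ to the star of a row $u$ is the $r$-dimensional space
\begin{equation}\label{eq:star}
\big\{(p^Tb_w)_{w\in N(u)}:p\in\CC^r\big\}.
\end{equation}

The left kernel $L$ may be much larger than $\col A$. What matters for us is its algebra of multipliers,
\[\cD=\{d\in\CC^U: d\circ L\subseteq L\}.\]
This is a subalgebra of $\CC^U$ containing the constants. Hence it consists of the functions that are constant on each class of some partition of $U$. We call these classes the \emph{blocks} of $G$.

\begin{lemma}\label{lem:blocks}
Let $U_1,\dots,U_t$ be the blocks of $G$, and let $G_j$ be the pattern formed by the edges incident with $U_j$.
\begin{enumerate}
\item The partition $G_1,\dots,G_t$ is additive.
\item For every $j$ we have $\rho_r(G_j)=r(|U_j|+|N(U_j)|-r)$.
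\item $G$ is $\Br$-connected if and only if $t=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Omega$ be a stress and let $\Omega_j$ be its restriction to the rows in $U_j$. Clearly $\Omega_jB=0$. The indicator function of $U_j$ lies in $\cD$, so $z^T\Omega_j=0$ for all $z\in L$. In particular $A^T\Omega_j=0$, and $\Omega_j$ is a stress.

(b) Let $B_j$ be the restriction of $B$ to $N(U_j)$, and let $R_j$ be the right stress kernel of $G_j$. We claim that $R_j=\col B_j$. The space $R_j$ is defined over the field $\QQ(A,B)$, so it is enough to consider a vector $y\in R_j$ with entries in this field.

Apply Lemma \ref{lem:gauss}(a) to $G_j$, with $P=0$ and with $Q$ having $y$ as its first column and zeros elsewhere. By part (a) and Lemma \ref{lem:product}, the resulting vector $(A_{u1}y_w)_{uw\in E(G_j)}$, extended by zeros, lies in $\Pi_x$. By \eqref{eq:star}, there are vectors $h_u$ such that
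\begin{equation}\label{eq:lift}
y_w=h_u^Tb_w\qquad\text{for all }uw\in E(G_j).
\end{equation}
They are unique, so their entries also lie in $\QQ(A,B)$.

Fix $v\in N(U_j)$ and $1\leq k\leq r$, and apply the derivation $\partial=\partial/\partial B_{vk}$ of this field to \eqref{eq:lift}. We get
\[\partial y_w=(\partial h_u)^Tb_w+\delta_{vw}h_{uk}.\]
Let $z\in L$ and let $\Omega$ be a stress of $G$. Multiply the last equation by $z_u\Omega_{uw}$ and sum over the edges of $G_j$. The left side sums to zero because $z^T\Omega_j=0$, and the first term on the right sums to zero because $\Omega B=0$. What remains is
\[\sum_{u\in U_j}h_{uk}z_u\Omega_{uv}=0.\]
This also holds trivially for $v\notin N(U_j)$. Thus the function that equals $h_{uk}$ on $U_j$ and $0$ elsewhere belongs to $\cD$. It follows that $h_u$ is the same for all $u\in U_j$, and \eqref{eq:lift} gives $y\in\col B_j$, as claimed.

Now let $(P,Q)$ be in the kernel of $d\mu$ for $G_j$. By Lemma \ref{lem:gauss}(a) we have $\col Q\subseteq R_j=\col B_j$. Moreover, $Q$ determines $P$, since each row has degree at least $r$. So the kernel has dimension at most $r^2$, which together with \eqref{eq:bound} proves (b).

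(c) If $t\geq2$, then $G$ is not $\Br$-connected by (a). Let $t=1$. If some row $u$ had degree $r$, then all stresses would vanish on it, and the unit vector of $u$ would belong to $L$ and hence to $\cD$. Thus every row has degree at least $r+1$.

Suppose that $E=E'\cup E''$ is an additive partition. By Lemma \ref{lem:product}, the space $\Pi_x$ is the direct sum of its projections to $E'$ and $E''$. If the star of some row had $k'\geq1$ edges in $E'$ and $k''\geq1$ edges in $E''$, then \eqref{eq:star} would give
\[r=\min\{k',r\}+\min\{k'',r\}\geq r+1.\]
Hence $E'$ is the set of edges incident with a non-empty proper subset $U'$ of $U$. The restriction of any stress to the rows in $U'$ is a stress, so the indicator function of $U'$ lies in $\cD$. This contradicts $t=1$.
\end{proof}

We can now determine the diagonal symmetries.

\begin{lemma}\label{lem:scaling}
Suppose that $G$ satisfies the stress condition and is $\Br$-connected. If $d\in(\QQ\setminus\{0\})^E$ satisfies $d\circ M_{r,G}=M_{r,G}$, then there are non-zero complex numbers $\alpha_u,\beta_w$ with $d_{uw}=\alpha_u\beta_w$ for all $uw\in E$.
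\end{lemma}
\begin{proof}
Let $x=\mu(A,B)$ be generic. Since $d$ is rational, the point $x'=d\circ x$ is generic as well. Write $x'=\mu(A',B')$ with $(A',B')$ generic, and let $L'$ be the left stress kernel of this pair. We have $\Pi_{x'}=d\circ\Pi_x$. Comparing the projections \eqref{eq:star} of the two sides, we find for each row $u$ an invertible $r\times r$ matrix $g_u$ such that
\begin{equation}\label{eq:gu}
d_{uw}\,p^Tb_w=(g_up)^Tb'_w\qquad\text{for all }p\in\CC^r\text{ and }w\in N(u).
\end{equation}

Take $z\in L$ and $p\in\CC^r$. The vector $(z_up^Tb_w)_{uw\in E}$ lies in $\Pi_x$. By \eqref{eq:gu}, its product with $d$ is $\pi_G(P'B'^T)$, where $P'$ has rows $z_ug_up$. Applying \eqref{eq:pi} at $x'$, together with the injectivity noted after it, we obtain $\col P'\subseteq L'$. Thus, for all $i$ and $j$, multiplication by the function $u\mapsto(g_u)_{ij}$ maps $L$ into $L'$. In the same way, multiplication by $u\mapsto(g_u^{-1})_{kl}$ maps $L'$ into $L$.

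The product of two such functions lies in $\cD$, and so it is constant by Lemma \ref{lem:blocks}(c). In other words, the tensor $g_u\otimes g_u^{-1}$ does not depend on $u$. This forces $g_u=\alpha_ug$ for a fixed matrix $g$ and non-zero scalars $\alpha_u$. Now \eqref{eq:gu} reads $(d_{uw}/\alpha_u)\,b_w=g^Tb'_w$, which shows that $d_{uw}/\alpha_u$ depends only on $w$.
\end{proof}

\subsection{The completion variety determines the pattern}

\begin{theorem}\label{thm:variety}
Let $r\geq2$, and suppose that $G$ satisfies the stress condition in rank $r$ and is $\Br$-connected. Let $H$ be any pattern and let $s\geq1$. If $M_{r,G}=M_{s,H}$ under a bijection $\psi$, then $s=r$ and $\psi$ is induced by a graph isomorphism.
\end{theorem}
\begin{proof}
We first check that $G$ is $3$-connected. By Lemma \ref{lem:unique} it is finitely completable and has at least $2r+2$ vertices. If a set $S$ of at most two vertices separates $G$, then $G$ is the edge-disjoint union of patterns $G_1$ and $G_2$ that meet only within $S$, each containing the whole star of some vertex. All degrees are at least $r$, so \eqref{eq:bound} applies to both of them and gives
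\[\rho_r(G_1)+\rho_r(G_2)\leq r(m+n+2-2r)\leq r(m+n-r)=\rho_r(G).\]
This contradicts $\Br$-connectivity.

Write $M$ for the common variety and let $x$ be a generic point of $M$. Since $G$ has a non-zero stress, some row has degree at least $r+1$. By \eqref{eq:star}, the projection of $\Pi_x$ to $r+1$ edges of this row is not surjective. Lemma \ref{lem:gauss}(b), applied to $H$, now shows that $s\leq r$.

The graph $H$ is connected. Indeed, otherwise $M$ would be the product of the closures of its projections to two complementary sets of edges, and these sets would form an additive partition of $G$.

Let $C(G)\subseteq\RR^E$ be the span of the indicator vectors of the stars of $G$, and define $C(H)\subseteq\RR^E$ likewise. Orienting all edges from rows to columns, we see that these are the cut spaces of the two graphs. In particular, they determine the cycle matroids. Their dimensions are $\nu-1$ and $\nu'-1$, where $\nu=m+n$ and $\nu'=|V(H)|$.

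Let $d$ equal $2$ on the star of a vertex of $H$ and $1$ elsewhere. Doubling a row or column preserves rank, so $d\circ M=M$. Lemma \ref{lem:scaling} gives
\[\log_2 d_{uw}=\log_2|\alpha_u|+\log_2|\beta_w|\qquad\text{for all }uw\in E(G).\]
Thus the indicator vector of this star lies in $C(G)$. It follows that $C(H)\subseteq C(G)$, and so $\nu'\leq\nu$.

The pattern $H$ has at least $r(\nu-r)\geq s^2$ edges, so one of its sides has at least $s$ vertices. Using \eqref{eq:bound} and $s\leq r<\nu/2$, we get
\[r(\nu-r)=\dim M=\rho_s(H)\leq s(\nu'-s)\leq s(\nu-s)\leq r(\nu-r).\]
Equality throughout means that $\nu'=\nu$ and $s=r$. Hence $C(H)=C(G)$, and Theorem \ref{thm:whitney} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
That (a) implies (b) is immediate.

Next we show that (d) implies (c). By Lemma \ref{lem:unique} and parts (a) and (b) of Lemma \ref{lem:blocks}, the blocks of $G$ satisfy $\sum_j(|N(U_j)|-r)=n-r$. So (d) implies that there is only one block, and (c) follows from Lemma \ref{lem:blocks}(c).

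To see that (c) implies (a), let $X$ be generic, let $(H,Y)$ match $(G,X)$ under $\psi$, and put $x=\pi_G(X)$. If $Y$ is generic of rank $s$, then $x$ is generic in both $M_{r,G}$ and $M_{s,H}$, so these varieties coincide. If $Y$ is as in Definition \ref{def:rec}(ii), then $x\in M_{r,H}$, and hence $M_{r,G}\subseteq M_{r,H}$. As $H$ has at least $r^2$ edges, \eqref{eq:bound} gives $\rho_r(H)\leq r(m+n-r)=\rho_r(G)$, and again the varieties coincide. In either case, Theorem \ref{thm:variety} shows that $Y$ has rank at most $r$ and that $\psi$ is induced by a graph isomorphism. Since $G$ is connected, this isomorphism preserves or exchanges the two sides. After rearranging $Y$ accordingly, we have $\pi_G(Y)=\pi_G(X)$, and Lemma \ref{lem:unique} gives $Y=X$.

Finally, we show that (b) implies (d). Suppose that a partition $U_1,\dots,U_t$ violates (d), and let $G_j$ consist of the edges incident with $U_j$. By \eqref{eq:bound},
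\[\rho_r(G)\leq\sum_j\rho_r(G_j)\leq\sum_jr\big(|U_j|+|N(U_j)|-r\big)\leq r(m+n-r)=\rho_r(G).\]
So the partition is additive, and $G_1$ attains the bound \eqref{eq:bound}. Consequently $G_1$ spans the complete pattern $K$ on $U_1\times N(U_1)$ in the completion matroid.

Some column $w\in N(U_1)$ has a neighbour outside $U_1$, for otherwise \eqref{eq:bound} would give $\rho_r(G)\leq r(m+n-2r)$. Since $r\geq2$, there is another column $w'\in N(U_1)$. Let $H_1$ be the image of $G_1$ under the exchange of $w$ and $w'$. Put $H=H_1\cup G_2\cup\dots\cup G_t$, and let $\psi$ be the natural bijection. The pattern $H_1$ has the same rank as $G_1$, so it also spans $K$. Hence $\rho_r(H)=\rho_r(G)$, and by Lemma \ref{lem:product} we have
\[M_{r,H}=M_{r,H_1}\times\prod_{j\geq2}M_{r,G_j}=M_{r,G}\]
under $\psi$. Take edges $uw$ and $u'w$ of $G$ with $u\in U_1$ and $u'\notin U_1$. Their images $uw'$ and $u'w$ are not adjacent, so $G$ is not reconstructible by Lemma \ref{lem:fail}.
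\end{proof}

\section{Applications, examples and open questions}\label{sec:examples}

Unless stated otherwise, we assume in this section that $m,n>r\geq2$.

\subsection{Sufficient conditions}

When both stress kernels are as small as possible, no further hypothesis is needed.

\begin{corollary}\label{cor:twosided}
If $L=\col A$ and $R=\col B$, then $G$ is fully reconstructible in rank $r$. In particular, this holds for every $n\times n$ pattern with a stress of rank $n-r$ at a generic pair.
\end{corollary}
\begin{proof}
The space $\col A$ is not the direct sum of its projections to two complementary non-empty sets of rows, because the dimensions of these projections add up to at least $r+1$. In particular, $L$ contains no unit vector, so every row has degree at least $r+1$. Thus $G$ satisfies the stress condition and has a single block. Now apply Lemma \ref{lem:blocks}(c) and Theorem \ref{thm:main}.
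\end{proof}

The next condition does not mention stresses. It parallels Jord\'an's theorem \cite{Jordan} that rigidity in $\RR^{d+1}$ implies global rigidity in $\RR^d$.

\begin{theorem}\label{thm:higher}
A pattern that is finitely completable in rank $r+1$ is fully reconstructible in rank $r$.
\end{theorem}
\begin{proof}
Let $\hat A=(A\,|\,a)$ and $\hat B=(B\,|\,b)$ form a generic pair with $r+1$ columns, and let $y$ lie in the right stress kernel $R$ of $(A,B)$. Every stress of $(A,B)$ annihilates $\pi_G(ay^T)$, so there are $P$ and $Q$ with $\pi_G(PB^T+AQ^T+ay^T)=0$. This says that the pair $\big((P\,|\,0),(Q\,|\,y)\big)$ lies in the kernel of $d\mu$ at $(\hat A,\hat B)$. By assumption, it equals $(\hat Ag,-\hat Bg^T)$ for some square matrix $g$.

The last column of $g$ must be zero. In particular its last diagonal entry is zero, and so $y\in\col B$. Thus $R=\col B$. By symmetry $L=\col A$, and Corollary \ref{cor:twosided} applies.
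\end{proof}

The complete pattern satisfies this hypothesis, so we recover the theorem of Tsakiris \cite[Theorem 1]{Ts}. Much sparser patterns satisfy it as well. Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV} proved that for every $r$ there is a constant $k_r$ such that every $k_r$-connected pattern is finitely completable in rank $r$.

\begin{corollary}
Every $k_{r+1}$-connected pattern is fully reconstructible in rank $r$. For fixed $r$ and $\varepsilon>0$, a uniformly random set of $\lceil(1+\varepsilon)n\log n\rceil$ positions of an $n\times n$ matrix is fully reconstructible in rank $r$ with probability tending to one.
\end{corollary}

The second statement follows from the standard fact that such a random bipartite graph is $k$-connected with high probability, for every fixed $k$. The constant cannot be lowered, since with $(1-\varepsilon)n\log n$ random positions some row is very likely to be missed.

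\subsection{The least number of entries}

The following necessary conditions hold without any assumption on stresses.

\begin{lemma}\label{lem:necessary}
If $G$ is reconstructible in rank $r$, then it is finitely completable and no row contains two bridges.
\end{lemma}
\begin{proof}
Let $X$ be generic and put $x=\pi_G(X)$. If $G$ is not finitely completable, then some entry of $X$ is transcendental over $\QQ(x)$. The automorphisms of $\CC$ that fix $\QQ(x)$ then take $X$ to infinitely many generic matrices with the same observed entries. Only finitely many of them are equivalent to $X$.

Now let $G$ be finitely completable and suppose that $uw$ and $uw'$ are bridges. By Lemma \ref{lem:product}, these two coordinates split off from $M_{r,G}$ as a factor $\CC^2$, so exchanging them preserves the variety. Column $w$ contains another edge $u'w$, since its degree is at least $r\geq 2$. This edge is adjacent to $uw$ but not to $uw'$, and Lemma \ref{lem:fail} applies.
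\end{proof}

\begin{theorem}\label{thm:optimal}
Let $m\geq n>r\geq2$. Every $m\times n$ pattern that is reconstructible in rank $r$ has at least
\[\max\{r(m+n-r)+1,\ (r+1)m\}\]
edges, and there is a fully reconstructible $m\times n$ pattern with exactly this many edges.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:necessary}, a reconstructible pattern has rank $r(m+n-r)$, and its rows have degree at least $r$. If it had exactly $r(m+n-r)$ edges, or a row of degree $r$, then some row would consist of at least two bridges. This proves the lower bound.

For the construction, call a pattern \emph{good} if it has $r(m+n-r)+1$ edges and the stresses of some pair $(A,B)$ are the multiples of a single matrix of rank at least $n-r$ with no zero row. At such a pair the Jacobian has the largest possible rank, so the stress is given by a vector of its minors. Hence the same properties hold at a generic pair. A good pattern therefore satisfies the stress condition. It has only one block, since the restrictions of the stress to different blocks would be linearly independent stresses. So it is $\Br$-connected and fully reconstructible. In particular it has no bridges, and the stress of a generic pair is non-zero on every edge.

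\emph{Step 1: a good $n\times n$ pattern.} Let $I_j=\{j,\dots,j+r\}$ for $1\leq j\leq n-r$, and consider the band $\bigcup_jI_j\times I_j$. It has $r(2n-r)+n-r$ edges. Fix a generic pair. Let $\xi_j,\eta_j\in\CC^n$ be non-zero vectors supported on $I_j$ with $A^T\xi_j=0$ and $B^T\eta_j=0$. Their entries on $I_j$ are all non-zero, and each of the two families is linearly independent.

The stresses of the band are the matrices $\sum_jc_j\xi_j\eta_j^T$. Indeed, subtracting a multiple of $\xi_1\eta_1^T$ from a stress clears its first row. The first column then has at most $r$ non-zero entries, so it vanishes too, and we continue by induction.

Now delete the edges $(j+1,j+r)$ for $1\leq j<n-r$. The $j$-th of them lies in $I_l\times I_l$ only for $l=j$ and $l=j+1$. Deleting it forces $c_{j+1}$ to be a fixed non-zero multiple of $c_j$. Up to scale one stress remains, and all of its coefficients $c_j$ are non-zero. It has rank $n-r$ and no zero row, so the resulting pattern is good.

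\emph{Step 2: splitting a row.} We use a version of the vertex splitting operation, cf.\ \cite{JJT}. Suppose that a good pattern has $m<m_0:=r(n-r)+1$ rows. Then it has more than $(r+1)m$ edges, so some row $u$ has degree at least $r+2$. Write $N(u)=N'\cup N''$, where $|N'\cap N''|=r$ and $|N'|,|N''|>r$. Replace $u$ by two rows $u'$ and $u''$ with these neighbourhoods. This adds one row and $r$ edges.

Take a generic pair for the old pattern and put $a_{u'}=a_{u''}=a_u$. The space of linear dependences among the $b_w$ with $w\in N(u)$ is the direct sum of the corresponding spaces for $N'$ and $N''$, since these meet trivially and their dimensions add up. Hence adding rows $u'$ and $u''$ is a linear bijection from the new stresses to the old ones. The new stress has rank at least $n-r$. Both of its new rows are non-zero, because the old stress is non-zero on $N'\setminus N''$ and on $N''\setminus N'$. So the new pattern is good.

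We have $m_0-n=(r-1)(n-r-1)\geq0$. Starting from Step 1, we thus obtain good patterns for all $n\leq m\leq m_0$. The last one has exactly $(r+1)m_0$ edges.

\emph{Step 3: adding rows.} For $m>m_0$ we add rows of degree $r+1$, one at a time. The old stresses persist, so the stress condition is preserved. Condition (d) of Theorem \ref{thm:main} is preserved too. If the new row forms a class by itself, then it contributes $1$ and the other classes contribute at least $n-r$. Otherwise, deleting it leaves a partition into at least two classes and does not increase the sum. We obtain a fully reconstructible pattern with $(r+1)m$ edges.
\end{proof}

\subsection{Examples and open questions}

The first example shows that the stress criterion alone does not guarantee unlabeled recovery, even for patterns without bridges.

\begin{example}
Let $G$ consist of two complete $(r+1)\times(r+1)$ patterns that have disjoint rows and share $r$ columns. Then $m=2r+2$ and $n=r+2$. Each of the two pieces carries a stress of rank one that is non-zero on all of its edges, and the sum of these stresses has rank $2=n-r$. So $G$ meets the stress criterion and has no bridges. The partition of the rows into the two pieces violates condition (d), and hence $G$ is not reconstructible.
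\end{example}

The second example shows that the stress condition in Theorem \ref{thm:main} cannot be weakened to unique completability.

\begin{example}\label{ex:unique}
Let $r=2$ and let $G$ be the $6\times7$ pattern formed by the three squares
\[S_1=\{1,2,4\}\times\{1,2,5\},\quad S_2=\{2,3,5\}\times\{2,3,6\},\quad S_3=\{1,2,6\}\times\{3,4,7\}.\]
It has $25$ edges. Rows $1$ and $2$ are fully observed in columns $1,\dots,4$, every other row has two entries in these columns, and every other column has three entries. Filling in one row or column at a time shows that $G$ is uniquely completable, so $\rho_2(G)=22$. Each square is a circuit of $\mathcal B_2(G)$, and $S_2$ meets $S_1$ and $S_3$ in the edges $(2,2)$ and $(2,3)$. Hence $G$ is $\mathcal B_2$-connected.

Let $Z\subseteq\CC^E$ be the set on which the three squares are singular and all of their $2\times2$ minors are non-zero. On $Z$, the entries $(4,5)$, $(5,6)$ and $(6,7)$ are rational functions of the other $22$ entries, which range over an open set. So $Z$ is irreducible of dimension $22$, and $M_{2,G}$ is its closure. Exchanging rows $1$ and $4$ inside $S_1$ alone preserves $Z$. It takes the adjacent edges $(1,1)$ and $(1,3)$ to the non-adjacent edges $(4,1)$ and $(1,3)$. By Lemma \ref{lem:fail}, $G$ is not reconstructible.
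\end{example}

The assumption $r\geq2$ is also needed. In rank one, a cycle of length $2n\geq6$ is a circuit with a stress of rank $n-1$. Its completion variety is given by the equality of the products over its two perfect matchings, and so it is preserved by every permutation within one matching.

We do not know what happens for general patterns outside the stress condition.

\begin{question}
If a pattern is reconstructible in rank $r\geq2$, must it be fully reconstructible?
\end{question}

Our proofs establish uniqueness, but they do not give an efficient way of finding the positions.

\begin{question}
For fixed $r$, is there an algorithm that recovers a generic $n\times n$ matrix of rank $r$ from $O(n\log n)$ unlabeled entries at random positions, using polynomially many arithmetic operations?
\end{question}

\section{Symmetric matrices}\label{sec:sym}

Singer and Cucuringu \cite{SC} also formulated the stress criterion for Gram matrices. We show that in this setting it is always sufficient for unlabeled recovery.

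A \emph{symmetric pattern} is a graph $G=(V,E)$ on $n$ vertices that may have loops, but has no parallel edges or isolated vertices. A loop counts once towards the degree. For $P\in\CC^{V\times r}$ with rows $p_v$, put $\mu(P)=\pi_G(PP^T)$. Every complex symmetric matrix of rank at most $r$ has the form $PP^T$, and we call it generic if $P$ can be chosen generic. We define $M_{r,G}$ as before, and Lemmas \ref{lem:generic} and \ref{lem:product} remain valid.

A stress is now a symmetric matrix $\Omega$ supported on $E$ with $\Omega P=0$. For generic $P$, let $K\supseteq\col P$ be the common kernel of the stresses. The computation in Lemma \ref{lem:gauss}(a) gives
\[\Pi_x=\{\pi_G(QP^T+PQ^T):\col Q\subseteq K\}\ \supseteq\ \Pi^0(G,P):=\{\pi_G(PSP^T):S=S^T\},\]
with equality if $K=\col P$. The coordinates $uv$ satisfy the same linear relations on $\Pi^0(G,P)$ as the symmetric products $p_up_v$ do in $\Sym^2\CC^r$. Part (c) of the next lemma is an analogue of Connelly's lemma on conics at infinity \cite[Proposition 4.3]{Connelly}.

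\begin{lemma}\label{lem:products}
Let $P$ be generic and let $F$ be a non-empty set of edges. Consider the products $p_up_v$ with $uv\in F$.
\begin{enumerate}
\item If $|F|\leq r$, then they are linearly independent.
\item If $|F|=r+1$ and $r\geq2$, then they are dependent if and only if $F$ lies in a star.
\item If every vertex met by $F$ is incident with at least $r$ edges of $F$, then they span $\Sym^2\CC^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a vertex $v$, the map $\Sym^2\CC^r\to\Sym^2(\CC^r/\CC p_v)$ has the $r$-dimensional kernel $p_v\CC^r$. The products of the edges at $v$ lie in this kernel, and any $r$ or fewer of them are independent. The other vertices map to generic vectors in dimension $r-1$. Parts (a) and (c) follow by induction on $r$, the case $r=1$ being clear.

In (b), the products of a star are dependent, so suppose that $F$ does not lie in a star. If some vertex $v$ is incident with at least two edges of $F$, then at most $r-1$ edges avoid $v$. Their products are independent modulo $p_v\CC^r$ by (a), and those of the at most $r$ edges at $v$ are independent in $p_v\CC^r$. Otherwise the edges of $F$ are pairwise disjoint. Giving both ends of each edge the same vector, we specialize the products to the squares of $r+1$ generic vectors. These are independent, because squares span $\Sym^2\CC^r$ and $\binom{r+1}2\geq r+1$.
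\end{proof}

\begin{theorem}\label{thm:sym}
Let $n>r\geq2$, and let $G$ be a symmetric pattern with $K=\col P$; for example, let $G$ have a stress of rank $n-r$ at a generic $P$. Let $X=PP^T$ be generic and let $(H,Y)$ match $(G,X)$ under $\psi$. Suppose that $Y$ is symmetric, and is either generic of rank $r$ and any size, or arbitrary of rank at most $r$ and size at most $n$. Then $\psi$ is induced by a graph isomorphism that takes $X$ to $Y$.
\end{theorem}
\begin{proof}
The space $K=\col P$ contains no unit vector, so every vertex of $G$ has degree at least $r+1$. We first note that $G$ is uniquely completable. If $\mu(P')=\mu(P)$, then $\col P'\subseteq K$, as in Lemma \ref{lem:unique}. Thus $P'P'^T=PSP^T$ for a symmetric $S$, and Lemma \ref{lem:products}(c) forces $S=I$.

It follows that $M_{r,G}$ has the same dimension as the variety of symmetric $n\times n$ matrices of rank at most $r$. As in the proof of Theorem \ref{thm:main}, either assumption on $Y$ now gives $M_{r,G}=M_{r,H}$. The generic point $x=\pi_G(X)$ is therefore the image of a generic configuration $\tilde P$ of $H$.

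The common variety is not all of $\CC^E$, so $\tilde P$ has a non-zero stress. Lemma \ref{lem:products}(c) applies to its support, and hence $\dim\Pi^0(H,\tilde P)=\binom{r+1}2$. This space is contained in $\Pi_x=\Pi^0(G,P)$, which has the same dimension. We conclude that
\[\Pi^0(G,P)=\Pi_x=\Pi^0(H,\tilde P).\]

Every edge of $G$ lies in a set of $r+1$ edges of a star. By Lemma \ref{lem:products}(a) and (b), its coordinate appears in a linear relation on $\Pi_x$, so $\Pi_x$ contains no unit vector. If $H$ had a vertex of degree at most $r$, then an edge at this vertex would be a bridge. Its coordinate would split off from the variety, and its unit vector would lie in $\Pi_x$. Hence all degrees in $H$ are at least $r+1$ as well.

Two distinct edges have at most one common vertex, and $r+1\geq3$. So by Lemma \ref{lem:products}(b), in either graph the stars are exactly the maximal sets of at least $r+1$ edges in which every $r+1$ coordinates are dependent on $\Pi_x$. Thus $\psi$ maps the stars of $G$ bijectively to the stars of $H$, which means that it is induced by a graph isomorphism. By unique completability, this isomorphism takes $X$ to $Y$.
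\end{proof}

\end{document}
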